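\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathsf{K}_5}
\newcommand{\D}{\mathsf{D}_5}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{{\bf A short proof of Morton's theorem on periodic points and the Rogers-Ramanujan continued fraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton determined the periodic points of the algebraic function relating $r(\tau)$ to $r(5\tau)$, where $r$ is the Rogers-Ramanujan continued fraction, and located them $5$-adically. We give a short proof of his theorem. It rests on a criterion: $r(\tau)$ is periodic exactly when $\tau$ satisfies a primitive quadratic equation whose outer coefficients are divisible by $5$. The only fact needed from the theory of complex multiplication is the irreducibility of the class equation over $\Q$.
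\end{abstract}

\section{Introduction.}

Let $\mathfrak{g}(z)$ be the algebraic function defined by $g(z,\mathfrak{g}(z))=0$, where
\begin{gather*}
g(x,y)=A(y)x^5-yB(y),\\
A(y)=y^4+2y^3+4y^2+3y+1,\qquad B(y)=y^4-3y^3+4y^2-2y+1.
\end{gather*}
For $x,y$ in an algebraically closed field of characteristic $0$, write $x\to y$ if $g(x,y)=0$. We then call $x$ a {\it predecessor} of $y$, and $y$ a {\it successor} of $x$. A {\it cycle} is a periodic sequence $(x_k)_{k\in\Z}$ with $x_k\to x_{k+1}$ for all $k$. The terms of cycles are the {\it periodic points} of $\mathfrak{g}(z)$ in the sense of \cite{m1}. The polynomial $g$ comes from the Rogers-Ramanujan continued fraction
$$r(\tau)=q^{1/5}\prod_{n\ge1}(1-q^n)^{\left(\frac n5\right)},\qquad q^{1/5}=e^{2\pi i\tau/5},$$
which satisfies $r(\tau)\to r(5\tau)$ on the upper half-plane $\HH$. \medskip

Throughout, $-d=d_Kf^2$ is a negative discriminant with $\left(\frac{-d}{5}\right)=+1$. Here $K=\Q(\sqrt{-d})$ has discriminant $d_K$ and ring of integers $R_K$. Let $\wp_5$ be a prime of $K$ above $5$, choose $v\in\Z$ so that
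\begin{equation}
w_d=\frac{v+\sqrt{-d}}{2}\in R_K,\qquad \wp_5^2\mid w_d,\qquad (N(w_d),f)=1,
\label{eq:w}
\end{equation}
and let $p_d(x)$ be the minimal polynomial of $r(w_d/5)$ over $\Q$. \medskip

Put $\e=\frac{-1+\sqrt5}{2}$ and $\e'=\frac{-1-\sqrt5}{2}$. Let $\K$ be the maximal unramified extension of $\Q_5$ in $\overline{\Q}_5$. On the set
$$\D=\{x\in\K(\sqrt5):\ |x|_5\le1,\ x\not\equiv2\ (\mathrm{mod}\ \sqrt5)\}$$
Morton defines the function
\begin{equation}
T_5(x)=x^5+5+\sqrt5\sum_{k\ge2}a_k\left(\frac{5\sqrt5}{x^5-\e^5}\right)^{k-1},\qquad a_k=\sum_{l=1}^4\binom{l/5}{k}.
\label{eq:T5}
\end{equation}
Finally, let $\iota\in\Z_5$ be the square root of $-1$ with $\iota\equiv2$ (mod $5$). Our aim is a short proof of the main theorem of \cite{m3}. \bigskip

\noindent {\bf Theorem 1.1} (Morton). {\it
(a) The periodic points of $\mathfrak{g}(z)$ in $\C$, $\overline{\Q}$ or $\overline{\Q}_5$ are $0,\e,\e'$ and the roots of the polynomials $p_d(x)$. Thus, apart from these three numbers, the complex periodic points are the conjugates over $\Q$ of the values $r(w_d/5)$.

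(b) Every periodic point in $\overline{\Q}_5$ belongs to $\K(\sqrt5)$.

(c) The periodic points of $\mathfrak{g}(z)$ in $\K\setminus\{\iota\}$ are exactly the periodic points of the map $T_5:\D\to\D$.} \bigskip

The point $\iota$ is not excluded in the wording of \cite[Thm.~1.1]{m3}, but it has to be: $g(\iota,\iota)=0$, and $\iota$ lies in $\K$ but not in $\D$. Part (c) shows that it is the only exception. \medskip

The original proof occupies two papers. In \cite{m2} the roots of $p_d(x)$ are shown to be periodic, through a study of the class fields they generate. In \cite{m3} the periodic points are counted with iterated resultants. Explicit isogenies and $5$-torsion points on the Tate normal form then show that they have complex multiplication, and an analysis of the icosahedral group singles out the factor $p_d(x)$ of a transformed class equation. Akkarapakam and Morton \cite{am1,am2,am3} have since proved analogous theorems for other algebraic functions. We know of no other proof of Theorem 1.1. \medskip

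We work with the argument $\tau$ instead of the value $r(\tau)$. Call an equation $a\tau^2+b\tau+c=0$ {\it primitive} if $a,b,c$ are integers with $\gcd(a,b,c)=1$. An imaginary quadratic $\tau$ has just one such equation, up to sign. Let $\mathcal{H}_d$ be the set of $\tau\in\HH$ with a primitive equation
\begin{equation}
a\tau^2+b\tau+c=0,\qquad b^2-4ac=-d,\qquad 5\mid a,\quad 5\mid c,
\label{eq:H}
\end{equation}
and put $S_d=r(\mathcal{H}_d)$. We prove the following more explicit form of part (a). \bigskip

\noindent {\bf Theorem 1.2.} {\it For $\tau\in\HH$, the value $r(\tau)$ is a periodic point of $\mathfrak{g}(z)$ if and only if $\tau$ lies in some $\mathcal{H}_d$. For every choice of $w_d$, the set of complex roots of $p_d(x)$ is $S_d$.} \bigskip

Section 2 proves the first assertion by reducing a $2\times2$ matrix modulo $5$. Section 3 proves parts (b) and (c) of Theorem 1.1 by following a valuation around a cycle. Section 4 shows that $S_d$ is a single Galois orbit. No resultants, isogeny formulas, Artin symbols or machine computations are needed, and no discriminant is treated separately. \medskip

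We assume no result from \cite{m1,m2,m3}. We do use the following classical facts, in which $\zeta=e^{2\pi i/5}$ and
$$T(x)=\frac{\e-x}{1+\e x},\qquad \mathcal{C}=\{x:\ x(x^5-\e^5)(x^5-\e'^5)=0\}.$$
See \cite{du} for (F1) and (F2), and \cite[Thm.~7.7, Prop.~13.2]{co} for (F3).
\begin{itemize}
\item[(F1)] The function $r$ generates the field of modular functions for $\Gamma(5)$, and induces a bijection from $\Gamma(5)\backslash\HH$ onto $\C\setminus\mathcal{C}$.
\item[(F2)] We have $r(\tau+1)=\zeta r(\tau)$, $r(-1/\tau)=T(r(\tau))$ and $g(r(\tau),r(5\tau))=0$.
\item[(F3)] As $\tau\in\HH$ runs over the solutions of the primitive equations of discriminant $-d$, the modular invariant $j(\tau)$ runs over the roots of a polynomial $H_{-d}\in\Q[X]$ that is irreducible over $\Q$.
\end{itemize}

Several ideas below are borrowed. That the fixed points of a modular correspondence are quadratic goes back to Kronecker (see \cite[\S13]{co}), and (\ref{eq:H}) says that $\tau/5$ is a Heegner point of level $25$ (see \cite{gr}). The contraction argument in Proposition 3.1 is the usual one for lifts of Frobenius. From \cite[\S\S2--3]{m3} we take the use of $T$ to reverse cycles, the binomial expansion and uniqueness argument in Lemma 3.3, and the remark that $x$ and $T(x)$ can both lie in $\K$ only if $x^2=-1$. The ramification of $\sqrt5$, which finishes Section 4, is used for a similar purpose in \cite[Prop.~4.1]{m2}. The further results of \cite{m3} on class fields and class numbers are not reproved here.

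\section{Cycles and quadratic equations.}

We have $\e\e'=-1$, and $(\e^k-\e'^k)/\sqrt5=1,-1,2,-3,5$ for $k=1,\dots,5$. The binomial theorem therefore gives
\begin{equation}
\begin{aligned}
(y-\e')^5-(y-\e)^5&=5\sqrt5\,A(y),\\
(\e y+1)^5-(\e'y+1)^5&=5\sqrt5\,yB(y).
\end{aligned}
\label{eq:AB}
\end{equation}
This yields a known form of the modular equation (compare \cite[(7.3)]{du}):
\begin{equation}
5\sqrt5\,g(x,y)=(x^5-\e^5)(y-\e')^5-(x^5-\e'^5)(y-\e)^5.
\label{eq:g}
\end{equation}
Note also that $T$ is an involution of the complement of $\{\e'\}$, since
\begin{equation}
(T(x)-\e')(x-\e')=\sqrt5/\e.
\label{eq:T}
\end{equation}

\noindent {\bf Lemma 2.1.} {\it (a) If $x,y\ne\e'$, then $x\to y$ if and only if $T(y)\to T(x)$.

(b) The periodic points in $\mathcal{C}$ are $0,\e,\e'$. A cycle containing $\e'$ is constant.} \medskip

\noindent {\it Proof.} (a) Put $z=T(y)$, so that $y-\e=-\e z(y-\e')$. The right side of (\ref{eq:g}) becomes
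$$(y-\e')^5\,(x^5+z^5+\e^5x^5z^5-\e^5).$$
Hence the condition $x\to T(z)$ is symmetric in $x$ and $z$.

(b) Clearly $0\to0$. If $x^5=\e^5$, then by (\ref{eq:g}) the only successor of $x$ is $\e$, and this applies to $x=\e$ itself. So $\e$ is periodic, and a cycle through such an $x$ is constantly equal to $\e$. The same holds for $\e'$. $\square$ \bigskip

Now work over $\C$, and let $y=r(\tau)$. Since $r(\tau/5)\to y$, we have $g(x,y)=A(y)(x^5-r(\tau/5)^5)$. Here $A(y)\neq0$, because (\ref{eq:g}) and $y\ne\e$ give $g(\e,y)\neq0$. By (F2), it follows that
\begin{equation}
\text{the predecessors of } r(\tau) \text{ are the numbers } r(\tau/5+m),\quad m\in\Z/5\Z.
\label{eq:pred}
\end{equation}

We record some properties of the sets $\mathcal{H}_d$. A primitive equation with $5\mid a$ and $5\mid c$ has $5\nmid b$, so its discriminant is automatically a nonzero square modulo $5$. A substitution in $\Gamma(5)$ does not change $(a,b,c)$ modulo $5$. Thus $\mathcal{H}_d$ is stable under $\Gamma(5)$, and by (F1)
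\begin{equation}
r(\tau)\in S_d\iff\tau\in\mathcal{H}_d.
\label{eq:iff}
\end{equation}
The substitution $\tau\mapsto-1/\tau$ changes $(a,b,c)$ into $(c,-b,a)$, so $T(S_d)=S_d$. Lastly, $S_d$ is finite, since there are finitely many classes of forms of discriminant $-d$ and $\Gamma(5)$ has finite index in $\SL$. \bigskip

\noindent {\bf Theorem 2.2.} {\it The set of complex periodic points outside $\mathcal{C}$ is $\bigcup_d S_d$.} \medskip

\noindent {\it Proof.} By (F1), a periodic point outside $\mathcal{C}$ has the form $r(\tau)$. Let it lie on a cycle of period $n\ge1$. Going backwards around the cycle with (\ref{eq:pred}), we find
$$r(\tau)=r\left(\frac{\tau+5m}{5^n}\right)$$
for some $m\in\Z$. By (F1) there is a $G\in\Gamma(5)$ for which $\tau$ is fixed by
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=G\begin{pmatrix}1&5m\\0&5^n\end{pmatrix}\equiv\begin{pmatrix}1&0\\0&0\end{pmatrix}\pmod5.$$
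So $\gamma\tau^2+(\delta-\alpha)\tau-\beta=0$. The outer coefficients are divisible by $5$ and the middle one is not, and this remains true after dividing by their greatest common divisor. As $\tau$ is not real, the discriminant is negative. Hence $\tau$ lies in some $\mathcal{H}_d$. \medskip

Conversely, let $\tau$ satisfy (\ref{eq:H}). Then $\tau/5+m$ is a root of
$$5a(X-m)^2+b(X-m)+c/5,$$
which is primitive of discriminant $-d$. Its leading coefficient is divisible by $5$. Its constant term is congruent to $c/5-bm$ modulo $5$, and so is divisible by $5$ for exactly one $m\in\Z/5\Z$. By (\ref{eq:pred}) and (\ref{eq:iff}), each point of $S_d$ has exactly one predecessor in $S_d$. Since $T$ preserves $S_d$ and reverses arrows, each point also has exactly one successor in $S_d$. The relation $\to$ therefore defines a permutation of the finite set $S_d$, and every point of $S_d$ is periodic. $\square$

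\section{The $5$-adic cycles.}

In this section we work in $\overline{\Q}_5$, with $\ord 5=1$, and $\zeta$ is a primitive fifth root of unity in that field. Thus $\ord(1-\zeta)=\frac14$. Put
$$\nu(x)=\ord(x-\e').$$
Since $\e\equiv\e'\equiv2$ (mod $\sqrt5$), the condition $\nu(x)=0$ means that $x$ is integral with residue different from $2$. In particular, $\D=\{x\in\K(\sqrt5):\nu(x)=0\}$. \bigskip

\noindent {\bf Proposition 3.1.} {\it If some term of a cycle $(x_k)$ satisfies $\nu(x_k)\le\frac14$, then the whole cycle lies in $\D\cap\K$.} \medskip

\noindent {\it Proof.} By (\ref{eq:AB}), (\ref{eq:g}) and $\e^5-\e'^5=5\sqrt5$, the relation $x\to y$ can be written as
\begin{equation}
(x^5-\e'^5)\,A(y)=(y-\e')^5.
\label{eq:val}
\end{equation}
The roots of $X^5-\e'^5$ are the $\zeta^m\e'$. By (\ref{eq:AB}), those of $A(X)$ are $\e'+\sqrt5/(1-\zeta^m)$ for $1\le m\le4$. All these roots have $\nu\ge\frac14$. So if $P$ is either of these two monic polynomials, then
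$$\ord P(x)=\nu(x)\deg P\ \text{ if }\nu(x)<\tfrac14,\qquad \ord P(x)\ge\tfrac14\deg P\ \text{ otherwise}.$$
Suppose that $x\to y$ and $\nu(y)\le\frac14$. Then $\ord A(y)\ge4\nu(y)$, so (\ref{eq:val}) gives $\ord(x^5-\e'^5)\le\nu(y)<\frac54$. This forces $\nu(x)<\frac14$. Going backwards around the cycle, we get $\nu(x_k)<\frac14$ for all $k$. Now (\ref{eq:val}) says that $\nu(x_{k+1})=5\nu(x_k)$, and periodicity gives $\nu(x_k)=0$ for all $k$. \medskip

Let $\sigma$ belong to the inertia group $\mathrm{Gal}(\overline{\Q}_5/\K)$. The numbers $y_k=\sigma(x_k)$ form a cycle, and $y_k$ has the same residue as $x_k$. Since $A(y)-B(y)=5y(y^2+1)$, both cycles satisfy the recurrence
$$x_k^5=x_{k+1}-5\phi(x_{k+1}),\qquad \phi(y)=\frac{y^2(y^2+1)}{A(y)}.$$
The values $A(x_k)$ and $A(y_k)$ are units, so $|\phi(x_k)-\phi(y_k)|_5\le|x_k-y_k|_5$ for all $k$. Hence
$$|x_{k+1}-y_{k+1}|_5=|x_k^5-y_k^5|_5=|x_k^4+x_k^3y_k+\dots+y_k^4|_5\;|x_k-y_k|_5.$$
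The sum on the right has the same residue as $5x_k^4$, so its absolute value is less than $1$. Going once around the cycle shows that $y_k=x_k$. As $\sigma$ was arbitrary, $x_k\in\K$. $\square$ \bigskip

\noindent {\bf Corollary 3.2.} {\it If $x\neq\e'$ is a periodic point, then $x$ or $T(x)$ lies in $\D\cap\K$.} \medskip

\noindent {\it Proof.} By Lemma 2.1, $T(x)$ is periodic too. By (\ref{eq:T}), $\nu(x)+\nu(T(x))=\frac12$, so Proposition 3.1 applies to one of the two points. $\square$ \bigskip

\noindent {\bf Lemma 3.3.} {\it For $x\in\D$ the series (\ref{eq:T5}) converges, $T_5(x)$ lies in $\D$, and $T_5(x)$ is the unique successor of $x$ in $\K(\sqrt5)$.} \medskip

\noindent {\it Proof.} Put $t=5\sqrt5/(x^5-\e^5)$. The denominator has the same residue as $(x-2)^5$, so $\ord t=\frac32$. By (\ref{eq:g}), $x\to y$ holds if and only if $y\ne\e$ and $u=(y-\e')/(y-\e)$ satisfies $u^5=1+t$. In that case
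\begin{equation}
y=\e+\frac{\sqrt5}{u-1}=\e+\frac{\sqrt5}{t}\,(1+u+u^2+u^3+u^4).
\label{eq:y}
\end{equation}
The value group of $\K(\sqrt5)$ is $\frac12\Z$, so this field does not contain $\zeta$. It therefore contains at most one such $u$, and at most one successor of $x$.

For $1\le l\le4$ and $k\ge1$ we have
$$\ord\left(\binom{l/5}{k}t^k\right)=\frac k2-\ord k!\ \ge\ \frac{k+1}{4},$$
with equality for $k=1$. So the binomial series for $(1+t)^{l/5}$ converge in $\Q_5(x,\sqrt5)$ to the powers $u^l$ of a fifth root $u$ of $1+t$, and $\ord(u-1)=\frac12$. For this $u$, the first expression in (\ref{eq:y}) shows that $y\in\D$. The second gives
$$y=\e+\frac{\sqrt5}{t}\Big(5+2t+\sum_{k\ge2}a_kt^k\Big)=x^5+(\e-\e^5+2\sqrt5)+\sqrt5\sum_{k\ge2}a_kt^{k-1}.$$
Since $\e^5=\frac{-11+5\sqrt5}{2}$, the constant in parentheses is $5$, and $y=T_5(x)$. $\square$ \bigskip

\noindent {\it Proof of Theorem 1.1(b) and (c).} Part (b) follows from Corollary 3.2, because $T$ is an involution defined over $\Q(\sqrt5)$.

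By Proposition 3.1 and Lemma 3.3, the periodic points of $\mathfrak{g}(z)$ in $\D$ are the same as the periodic points of $T_5$, and they all lie in $\K$. It remains to consider a periodic point $x\in\K\setminus\D$. By Corollary 3.2, $z=T(x)$ lies in $\K$. The definition of $T$ gives $x+z=\e(1-xz)$, and $\e\notin\K$, so $xz=1$ and $x+z=0$. Thus $x=\pm\iota$. Since $-\iota\in\D$, we conclude that $x=\iota$. $\square$

\section{Identifying the roots of $p_d(x)$.}

We begin with two standard consequences of (F1) and (F2). \bigskip

\noindent {\bf Lemma 4.1.} {\it (a) There is a $J\in\Q(X)$ with $j(5\tau)=J(r(\tau))$.

(b) If $M\in\SL$ is diagonal modulo $5$, then $r(M\tau)$ is $r(\tau)$ or $-1/r(\tau)$.} \medskip

\noindent {\it Proof.} (a) The function $j(5\tau)$ is modular for $\Gamma_0(5)\supset\Gamma(5)$, so it is a rational function of $r$. The coefficients can be taken in $\Q$, because both functions have rational expansions in $q^{1/5}$.

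(b) As $\Gamma(5)$ is normal in $\SL$, (F1) shows that $\SL$ acts on $r$ by linear fractional maps, with $\pm\Gamma(5)$ acting trivially. We need only find the map $\mu$ belonging to $M\equiv\pm\mat2003$ (mod $5$). Modulo $\pm\Gamma(5)$, this matrix conjugates $\mat1101$ to its inverse and commutes with $\mat0{-1}10$. By (F2), $\mu(\zeta x)=\zeta^{-1}\mu(x)$ and $\mu\circ T=T\circ\mu$. The first relation gives $\mu(x)=\kappa/x$ for a constant $\kappa$. The second, at $x=0$, gives $\kappa/\e=-1/\e$. $\square$ \bigskip

Fix $d$, and let $v$ be any integer with $v^2\equiv-d$ (mod $100$). Such integers exist and are prime to $5$, since $\left(\frac{-d}{5}\right)=+1$. Put
$$w=\frac{v+\sqrt{-d}}{2}\in\HH,\qquad N=N(w)\equiv0\ (\mathrm{mod}\ 25),\qquad \eta=r(w/5).$$
Then $w/5$ is a root of $5X^2-vX+N/5$, so $\eta\in S_d$.

Every $w_d$ in (\ref{eq:w}) is such a $w$. The conditions (\ref{eq:w}) can also always be met. Indeed, as $5\nmid v$, one of $w$ and $-\overline w$ is divisible by $\wp_5^2$. Adding a suitable multiple of $25$ makes its norm prime to $f$, because $X^2\pm vX+N$ has only one root modulo each prime dividing $f$. \medskip

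Write $x\sim y$ if $x$ and $y$ are algebraic numbers conjugate over $\Q$. \bigskip

\noindent {\bf Lemma 4.2.} {\it Every $x\in S_d$ is algebraic, and satisfies $x\sim\eta$ or $x\sim-1/\eta$.} \medskip

\noindent {\it Proof.} If $\tau$ satisfies (\ref{eq:H}), then $z=5\tau$ has the primitive equation
\begin{equation}
(a/5)z^2+bz+5c=0,
\label{eq:z}
\end{equation}
of discriminant $-d$. So $J$ maps $S_d$ into the set of roots of $H_{-d}$, and the points of $S_d$ are algebraic. A conjugate $x'$ of $x\in S_d$ is again a periodic point outside $\mathcal{C}$, so it lies in some $S_{d'}$ by Theorem 2.2. Then $J(x')$ is a common root of $H_{-d}$ and $H_{-d'}$. This forces $d'=d$, since the discriminant is invariant under $\SL$. Thus $S_d$ is closed under conjugation. \medskip

By (F3) we may now replace $x$ by a conjugate and assume that $J(x)=j(w)$. Write $x=r(\tau)$ with $\tau\in\mathcal{H}_d$, and put $z=5\tau$. Then $j(z)=j(w)$, so
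$$w=\frac{\alpha z+\beta}{\gamma z+\delta},\qquad \begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\SL.$$
Substituting this in $w^2-vw+N=0$ gives a primitive equation for $z$ with constant term $\beta^2-v\beta\delta+N\delta^2$. By (\ref{eq:z}) this term is $\pm5c$, whence
$$\beta(\beta-v\delta)\equiv0\pmod{25}.$$
The two factors are not both divisible by $5$, because $5\nmid v$ and $(\beta,\delta)=1$. So one of them is divisible by $25$. Accordingly, one of the two expressions
$$\frac w5=\frac{\alpha\tau+\beta/5}{5\gamma\tau+\delta},\qquad
\frac{w-v}{5}=\frac{(\alpha-v\gamma)\tau+(\beta-v\delta)/5}{5\gamma\tau+\delta}$$
is given by a matrix in $\SL$ that is diagonal modulo $5$. Now $w-v=-\overline w$, and $r(-\overline w/5)$ is the complex conjugate $\overline\eta$, since $r$ has a real expansion in $q^{1/5}$. By Lemma 4.1(b), $x$ is one of $\eta,\ \overline\eta,\ -1/\eta,\ -1/\overline\eta$. $\square$ \bigskip

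\noindent {\bf Theorem 4.3.} {\it The set $S_d$ consists of the conjugates of $\eta$ over $\Q$.} \medskip

\noindent {\it Proof.} We have just seen that $S_d$ is closed under conjugation, so by Lemma 4.2 it suffices to prove that $\eta\sim-1/\eta$. Embed $\overline{\Q}$ in $\overline{\Q}_5$. Both $\eta$ and $T(\eta)$ belong to $S_d$, and by Corollary 3.2 one of them lies in $\K$. Call it $z$, and let $\xi=T(z)\in S_d$. The nontrivial automorphism of $\K(\sqrt5)/\K$ sends
$$\xi=\frac{\e-z}{1+\e z}\qquad\text{to}\qquad\frac{\e'-z}{1+\e'z}=-\frac{1+\e z}{\e-z}=-\frac1\xi.$$
Hence $\xi\sim-1/\xi$. Since $\xi\sim\eta$ or $\xi\sim-1/\eta$, it follows that $\eta\sim-1/\eta$. $\square$ \bigskip

\noindent {\it Proof of Theorems 1.2 and 1.1(a).} Theorem 1.2 follows from Theorem 2.2, (\ref{eq:iff}) and Theorem 4.3 with $w=w_d$. Together with Lemma 2.1(b), Theorems 2.2 and 4.3 also give Theorem 1.1(a) over $\C$. In particular, every complex cycle lies in $\overline{\Q}$, and can be embedded in $\overline{\Q}_5$. Conversely, the terms of a cycle in $\overline{\Q}_5$ generate a finitely generated extension of $\Q$, which can be embedded in $\C$. So the same description holds in all three fields. $\square$

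\end{document}
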